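\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A converse of Hohenberg's theorem: existence of Bose-Einstein condensates for interacting lattice atoms in spatial dimensions $D\leq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study which external potentials allow a Bose-Einstein condensate (BEC) of repulsive lattice atoms in $D\leq2$, at any fixed interaction strength and any temperature $T>0$. Let $w_x$ be one plus the Thomas-Fermi filling of site $x$, and suppose that its values on neighboring sites have bounded ratio. For $D=1$ we prove that gauge symmetry is spontaneously broken if and only if $\sum_x 1/w_x$ converges on at least one half-line. For a finite chain we determine the Penrose-Onsager condensate number, up to constant factors, from the potential alone. For $D=2$ we prove symmetry breaking for fillings that grow more slowly than any power of the distance. The Bogoliubov inequality supplies the necessary conditions. Sufficiency follows from a Lee-Yang property, which turns symmetry-breaking fields into the nodes of a resistor network, and from a bound on the effect of removing these fields.
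\end{abstract}

\maketitle

\section{Introduction}

Thermal fluctuations of the phase destroy the BEC of a uniform gas in $D\leq 2$ \cite{Hoh,MW,BM}. Ultracold atoms, however, are held in traps, optical lattices and disordered potentials, and their density need not be even approximately uniform. One would like to read off from the external potential whether an interacting gas condenses. Alexanian \cite{Alex} applied the Bogoliubov inequality to this problem and arrived at a necessary condition, namely, that the condensate momenta accumulate at the origin. That condition concerns the unknown condensate wavefunction, and it leaves open whether any potential produces such a condensate.

Earlier rigorous work either (1) excludes a BEC or (2) establishes one in a different regime. Results of the first kind include Fischer's bounds on the size of a trapped condensate \cite{Fis}, Hohenberg's theorem for the uniform Bose-Hubbard model \cite{SPW}, bounds on the decay of correlations \cite{MS,KT}, and the absence of magnetization on recurrent graphs \cite{Cas,MeW}, the converse of which has been studied for classical spins \cite{BCV}. Results of the second kind cover trapped or disordered gases whose interaction is scaled down with the number of atoms \cite{LS,Suto,BKPS}, generalized condensation into many states \cite{Suto,BKPS}, and three-dimensional systems, either by reflection positivity \cite{DLS} or, recently, for dilute hard spheres \cite{OAI1}. We know of no earlier proof that an infinite Bose gas in $D\leq2$, with nearest-neighbor hopping and fixed repulsion, breaks gauge symmetry at $T>0$.

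Here we give such a proof, and for $D=1$ we obtain a condition that is both necessary and sufficient. We work throughout with the single-band lattice form of the gas, in the grand canonical ensemble. The continuum Hamiltonian of Ref.~\cite{Alex} is not covered.

The arguments that exclude a BEC (Sec.~III) are adaptations of standard ones. The existence proofs start from the Lee-Yang method \cite{SF,Dun,LiS,WBGL} and from the relation between zero-free polynomials and negative correlations \cite{BBL}. To our knowledge, such polynomials and sparse pinning also figure in the recent work on the Heisenberg ferromagnet \cite{OAI2}, although we use no result from it. The main new step is the removal of pinning fields in Sec.~V, whose relative errors are summable over all length scales.

\section{Interacting Bose gas}

On a finite box $\Lambda\subset\mathbb{Z}^D$, $D=1,2$, with free boundaries, take
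\begin{equation}
H=-t\sum_{\langle xy\rangle}(b_x^\dag b_y+b_y^\dag b_x)+\sum_x\Big[\frac U2 n_x(n_x-1)-\mu_xn_x\Big]-\sum_xh_x(b_x+b_x^\dag),
\label{H}
\end{equation}
where $n_x=b_x^\dag b_x$, $\mu_x=\mu-V_{ext}(x)$, and $h_x\geq0$ is a symmetry-breaking field. Energies are in units of $k_BT$. The constants $t>0$ and $U>0$ are arbitrary, so every temperature is included. Define the temperature-independent numbers
\begin{equation}
w_x=1+\frac{\max(\mu_x,0)}{U},\qquad r_{xy}=\frac1{\min(w_x,w_y)} .
\end{equation}
Our standing assumption on the potential is that, for some $K\geq1$,
\begin{equation}
w_x\leq Kw_y\quad\text{for all nearest neighbors }x,y.
\label{K}
\end{equation}
This admits power-law and exponential profiles, together with any bounded periodic or disordered potential. The letters $c,C$ denote positive constants that depend only on $t,U,K$, unless stated otherwise, and may change from line to line. We write $\rho_x=\av{n_x}$ and $\phi_x=\av{b_x}$.

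\subsection{Conditions for a BEC}

Put $\Lambda=[-L,L]^D$ and $h_x=\epsilon$. The lower and upper quasi-averages are
\begin{equation}
\psi^-_x=\liminf_{\epsilon\downarrow0}\liminf_{L\to\infty}\phi_x,\qquad
\psi^+_x=\limsup_{\epsilon\downarrow0}\limsup_{L\to\infty}\phi_x .
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Let $D=1$. If
\begin{equation}
\sum_{x\geq0}\frac1{w_x}<\infty\qquad\text{or}\qquad\sum_{x\leq0}\frac1{w_x}<\infty ,
\label{crit}
\end{equation}
then $\psi_x^->0$ for every $x$, and $\psi_x^-\geq c\sqrt{w_x}$ far out on a half-line where the sum converges. If both sums diverge, then $\psi_x^+=0$ for every $x$.}
\medskip

For a finite chain with $h=0$, let $N_0$ be the largest eigenvalue of the matrix $\av{b_x^\dag b_y}$, that is, the number of condensed atoms \cite{PO}. Let $r(x,y)$ be the sum of the numbers $r_{zz'}$ over the bonds between $x$ and $y$, and set
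\begin{equation}
N_*=\max\Big\{\sum_{z=x}^{y}w_z\;:\;x\leq y,\ r(x,y)\leq1\Big\}.
\end{equation}

\noindent\textbf{Theorem 2.} \emph{For every finite chain with $h=0$, one has $cN_*\leq 1+N_0\leq CN_*$.}

\medskip\noindent\textbf{Theorem 3.} \emph{Let $D=2$. If $w_x\geq\exp[(\ln|x|)^\gamma]$ for some $\gamma>1/2$ and all large $|x|$, then $\psi_x^->0$ for every $x$. If $w_x=O(\ln|x|)$, then $\psi^+_x=0$ for every $x$.}

\subsection{Thermal inequalities and the density}

The Dyson expansion in $t$ and $h_x$ writes $Z=\Tr e^{-H}$ as an integral, with positive weights, over histories of the occupation numbers. In particular, $e^{-H}$ has nonnegative matrix elements. Since $U>0$, $Z$ remains finite however much $t,h_x,\mu_x$ are increased. The number of jumps in a history and the time integral of the particle number thus have all exponential moments, and so does the maximal particle number. Consequently, all the averages below are limits of averages with a cutoff on the particle number, and the following matrix inequalities apply to our unbounded operators.

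With the Duhamel function $(A,B)=Z^{-1}\int_0^1\Tr(e^{-\tau H}Ae^{-(1-\tau)H}B)\,d\tau$, and for Hermitian $Y$,
\begin{gather}
|\av{[Y,A]}|^2\leq(A^\dag,A)\av{[Y,[H,Y]]},\qquad (A^\dag,A)\leq\tfrac12\av{A^\dag A+AA^\dag},\label{bog}\\
\av{Y^2}\leq(Y,Y)+\tfrac12\sqrt{(Y,Y)\av{[Y,[H,Y]]}},\label{FB}\\
\av{A^\dag[H,A]}\geq\av{A^\dag A}\ln\big(\av{A^\dag A}/\av{AA^\dag}\big).\label{EE}
\end{gather}
These are the Bogoliubov, Falk-Bruch and energy-entropy inequalities \cite{DLS,FaB,BR}.

We measure a field by its \emph{strength} $s_x=2h_x\sqrt{w_x}$, and we always require
\begin{equation}
0\leq s_x\leq w_x .
\label{adm}
\end{equation}
A uniform field $\epsilon\leq1/2$ satisfies this. We also need \emph{modified} Hamiltonians, with hoppings $t_{xy}\in[0,2t]$ and with $\mu_x$ raised by $\nu_x\in[0,\nu]$, the numbers $w_x$ being kept fixed. For all of them,
\begin{equation}
w_x-1\leq\rho_x\leq w_x+C(1+\nu),\qquad\text{and}\qquad\av{n_x^2}\leq Cw_x^2\ \text{ if }\nu\leq1 .
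\label{dens}
\end{equation}

To prove the upper bounds, use (\ref{EE}) with $A=b_x$. Its right side is at least $-1$, so
\begin{equation}
U\av{n_x(n_x-1)}\leq(\mu_x+\nu)\rho_x+2t\sum_{y\sim x}\sqrt{\rho_x\rho_y}+h_x\sqrt{\rho_x}+1 .
\label{n2}
\end{equation}
Wherever $\rho_x\geq w_x$, this gives $U(\rho_x-w_x)\leq\nu+2t\sum_{y\sim x}\sqrt{\rho_y/\rho_x}+3/2$. At a site maximizing $\rho_x/w_x$ one has $\rho_y/\rho_x\leq K$, and hence $\max_x\rho_x/w_x\leq C(1+\nu)$. Then $\rho_y/\rho_x\leq C(1+\nu)$ wherever $\rho_x\geq w_x$, which yields the upper bound on $\rho_x$. The bound on $\av{n_x^2}$ follows from (\ref{n2}).

For the lower bound, let $E_x$ be the isometry that replaces $n_x$ by $n_x+1$. By (\ref{EE}), $\av{E_x^\dag HE_x-H}\geq0$. The diagonal part of this operator is $Un_x-\mu_x-\nu_x$, and its off-diagonal elements are nonpositive. Therefore $U\rho_x\geq\mu_x$.

\section{Bogoliubov inequality}

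Take $A=b_x$ and $Y=\sum_yg_yn_y$ in (\ref{bog}), where $g$ is real, has finite support, and $g_x=1$. With a uniform field, (\ref{dens}) gives
\begin{equation}
\phi_x^2\leq Cw_x\Big[\sum_{\langle yz\rangle}\frac{(g_y-g_z)^2}{r_{yz}}+\epsilon\sum_yg_y^2\sqrt{w_y}\Big].
\end{equation}
The last term disappears in the quasi-average. For $D=1$, let $g$ fall to zero at $x\pm n$ with increments proportional to $r_{yz}$ on each side. The first sum is then $1/r(x-n,x)+1/r(x,x+n)$, which tends to zero if both sums in (\ref{crit}) diverge. For $D=2$ and $w_y=O(\ln|y|)$, let $g$ depend on $m=|y-x|_\infty$, with increments proportional to $1/(m\ln m)$ for $2\leq m\leq n$. The first sum is $O(1/\ln\ln n)$. This proves the negative parts of Theorems 1 and 3.

For the upper bound in Theorem 2 we use the complex gauge transformation of Refs.~\cite{MS,KT}. Let $h=0$, $x\neq y$ and $B=E_xE_y^\dag$, so that $\|B\|\leq1$. Positivity of the matrix elements, the Schwarz inequality and (\ref{dens}) give
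\[
\av{b_x^\dag b_y}^2\leq\av B\av{n_xBn_y}\leq Cw_xw_y\av B .
\]
Conjugation by $\exp(\sum_z g_zn_z)$ multiplies $B$ by $e^{g_x-g_y}$. It turns $H$ into $H'+iH''$, with $H',H''$ Hermitian, where $H'$ has the hoppings $t\cosh(g_z-g_{z'})$. By the Trotter formula and H\"older's inequality, the trace norm of $e^{-H'-iH''}$ is at most $\Tr e^{-H'}$. If the increments of $g$ are at most one, we may interpolate between $H$ and $H'$ and use (\ref{dens}) to obtain
\[
\ln\av B\leq g_x-g_y+C\sum_{\langle zz'\rangle}(g_z-g_{z'})^2/r_{zz'} .
\]
Let $g$ increase from $x$ to $y$ by a small multiple of $r_{zz'}$ on each bond, and be constant elsewhere. Then
\begin{equation}
0\leq\av{b_x^\dag b_y}\leq C\sqrt{w_xw_y}\,e^{-c\,r(x,y)},
\end{equation}
which also holds for $x=y$. The Schur test with the vector $\sqrt{w}$ gives $N_0\leq C\max_x\sum_yw_ye^{-c\,r(x,y)}$. The sites on one side of $x$ with $j\leq r(x,y)<j+1$ have total weight at most $N_*$. Summing over $j$ gives $N_0\leq CN_*$, and $N_*\geq1$.

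\section{Symmetry-breaking fields as a resistor network}

Subsections A--C apply also to the modified Hamiltonians, with $\nu\leq1$ in subsection C.

\subsection{Zeros of the partition function}

Replace the last term of (\ref{H}) by $-\sum_x(h_xb_x^\dag+\bar h_xb_x)$, with independent complex $h_x,\bar h_x$. Then $Z$ is entire and gauge invariant, that is, unchanged by $(h,\bar h)\to(\lambda h,\bar h/\lambda)$. Call a polynomial \emph{stable} if it does not vanish when all its variables have positive real part. We show that $Z$ is a locally uniform limit of stable, gauge invariant polynomials with nonnegative coefficients and positive constant term.

Limits, partial derivatives and the setting of variables to zero preserve this zero-free property, unless the result vanishes identically \cite{LiS}. If $f$ is stable, factorization in one variable shows that $\partial_zf/f$ is zero or has positive real part. A product of two such numbers is never a negative real number. Hence, for $a\geq0$ and any variables $z,z'$, the operators
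\[
1+azz',\qquad 1+az\,\partial_{z'},\qquad 1+a\,\partial_z\partial_{z'}
\]
preserve stability, and so does $e^{\partial_z\partial_{z'}}$.

Represent $b_x^\dag$ by $z_x$ and $b_x$ by $\partial_{z_x}$. For real $a$, the operator $e^{an_x}$ only rescales $z_x$. For $a>0$, the operator $e^{-an_x^2}$ is the limit of $[(1+\alpha n_x)e^{-\alpha n_x}]^j$ with $j\alpha^2=2a$ and $j\to\infty$. Thus the Trotter factor
\[
T_j=e^{-H_0/j}\prod_V(1+V/j)
\]
preserves stability, the fields being counted among the variables. Here $H_0$ is the diagonal part of $H$, and $V$ runs over the terms $t_{xy}b_x^\dag b_y$, $h_xb_x^\dag$ and $\bar h_xb_x$.

Apply $(T_j)^j$ to $\prod_x(1+z_xz_x'/d)^d$, then apply $\prod_xe^{\partial_{z_x}\partial_{z'_x}}$, and set $z=z'=0$. The result is the stable polynomial
\begin{equation}
\sum_{n:\,n_x\leq d}\langle n|(T_j)^j|n\rangle\prod_x\frac{d!}{(d-n_x)!\,d^{\,n_x}} .
\label{approx}
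\end{equation}
As $j\to\infty$, each matrix element converges term by term to its Dyson series. For a state with $N$ atoms, the terms with $m$ hops and $l$ fields are bounded by $C_\Lambda^{m+l+1}(N+l)^{m+l/2}/(m!\,l!)$, locally uniformly in the fields, and this bound is summable. As $d\to\infty$, the product in (\ref{approx}) increases to one. The sum is dominated by $Z$ at large real fields, so it converges to $Z$, as claimed.

The argument allows extra factors $1+\alpha b_x^\dag$ and $1+\alpha'b_x$ in the trace, with new variables $\alpha,\alpha'$. Fix $h,\bar h\geq0$ and make a gauge rotation by nearly $\pi/2$. It follows that
\[
1+\alpha\av{b_x^\dag}+\alpha'\av{b_x}+\alpha\alpha'\av{n_x}\neq0\qquad\text{for }\im\alpha>0>\im\alpha' .
\]
On the zero set of this expression, $\alpha$ is a real M\"obius function of $\alpha'$ with determinant $\av{n_x}-\av{b_x^\dag}\av{b_x}$. This determinant therefore cannot be negative. With the factors $(1+\alpha b_x)(1+\alpha'b_x)$, the zero-free region is $\im\alpha,\im\alpha'<0$, and the determinant $\av{b_x^2}-\av{b_x}^2$ cannot be positive. Thus
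\begin{equation}
\av{b_x^\dag}\av{b_x}\leq\av{n_x},\qquad\av{b_x^2}\leq\av{b_x}^2 ,
\label{ray}
\end{equation}
even when $h\neq\bar h$ and $H$ is not Hermitian.

\subsection{The network}

A \emph{pin} $i$ of strength $s_i>0$ at the site $x=x(i)$, with twist $\theta_i$, is the term
\[
-h_i\big(e^{\theta_i}b_x^\dag+e^{-\theta_i}b_x\big),\qquad h_i=\frac{s_i}{2\sqrt{w_x}} .
\]
We regard all fields as pins. A site may carry several pins, whose strengths add up to $s_x$. Averages refer to $\theta=0$ unless stated otherwise.

The function $Z(\theta)$ is a sum of exponentials of linear forms in $\theta$ with positive coefficients. Hence $F=\ln Z$ is convex for real $\theta$. It is even, by transposition of $H$, and it is unchanged when a constant is added to all the $\theta_i$. By subsection A, $F$ is analytic wherever $|\im\theta_i-\im\theta_j|<\pi$ for all $i,j$.

In that domain, let $X$ be a set of pins with $\im\theta_i\geq\im\theta_j$ whenever $i\in X$ and $j\notin X$. Then
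\begin{equation}
\im\sum_{i\in X}\partial_iF(\theta)\geq0 .
\label{key}
\end{equation}
It suffices to check this for the polynomials (\ref{approx}). Add $\ln\zeta$ to the twists in $X$, which gives a Laurent polynomial in $\zeta$. For $-\pi<\arg\zeta<0$ the twists stay in the domain, so its zeros $\zeta_l$ satisfy $\im\zeta_l\geq0$. Its logarithmic derivative at $\zeta=1$ is an integer plus $\sum_l(1-\zeta_l)^{-1}$, which proves (\ref{key}).

Now start from a real $\theta$, give $\theta_j$ a small negative imaginary part, and take $X=\{i\}$. This yields
\begin{equation}
\partial_i\partial_jF(\theta)\leq0\qquad(i\neq j,\ \theta\text{ real}).
\label{neg}
\end{equation}
The Hessian of $F$ at zero is therefore the energy of a resistor network,
\begin{equation}
\E(\theta)=\sum_{i<j}c_{ij}(\theta_i-\theta_j)^2,\qquad c_{ij}=-\partial_i\partial_jF(0)\geq0 .
\label{net}
\end{equation}
Second-order perturbation theory gives another expression for it,
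\begin{equation}
\E(\theta)=\sum_i2h_i\phi_{x(i)}\theta_i^2-(Y_\theta,Y_\theta),\qquad Y_\theta=\sum_ih_i\theta_iY_{x(i)},\quad Y_x=\mathrm{i}(b_x^\dag-b_x).
\label{pert}
\end{equation}

The network also controls finite twists. If all $\theta_i\in[0,1]$, and $\zeta$ is complex with $|\zeta|\leq1$, then
\begin{equation}
\big|F(\zeta\theta)-F(0)-\tfrac12\zeta^2\E(\theta)\big|\leq\tfrac18|\zeta|^4\E(\theta).
\label{quad}
\end{equation}
Indeed, $f(\zeta)=dF(\zeta\theta)/d\zeta=\sum_na_n\zeta^n$ is odd and analytic for $|\zeta|<\pi$, with real coefficients and $a_1=\E(\theta)$. Since $f(\zeta)=\int_0^1d\tau\sum_{i:\theta_i>\tau}\partial_iF(\zeta\theta)$, Eq.~(\ref{key}) shows that $\im f\geq0$ in the upper half-disk. Following Rogosinski \cite{Rog}, write
\[
a_n\varrho^n=\frac2\pi\int_0^\pi\im f(\varrho e^{\mathrm i\vartheta})\sin n\vartheta\,d\vartheta ,
\]
use $|\sin n\vartheta|\leq n\sin\vartheta$, and let $\varrho\to\pi$. This gives $|a_n|\leq n\pi^{1-n}a_1$. Integrating the series bounds the left side of (\ref{quad}) by $a_1|\zeta|^4/(\pi^2-1)$.

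When each site with $s_x>0$ carries one pin, we write $\E_s$ for (\ref{net}). The effective resistance between two such sites is defined by
\begin{equation}
1/R_s(a,b)=\min\{\E_s(\theta):\theta_a=1,\ \theta_b=0\},\qquad R_s(a,a)=0 .
\end{equation}
The minimum is attained with $0\leq\theta\leq1$, and $R_s$ obeys the triangle inequality \cite{LP}.

\subsection{A single pin}

A strong pin orders its own site, whatever the fields elsewhere. With $u_x=b_x/\sqrt{w_x}$ and $|A|^2=A^\dag A$,
\begin{equation}
\phi_x\geq\sqrt{w_x}\,\big(1-Cs_x^{-1/2}\big),\qquad\av{|u_x-1|^2}\leq Cs_x^{-1/2}.
\label{sat}
\end{equation}
The second bound follows from the first, (\ref{dens}) and $s_x\leq w_x$. For the first we may assume $s_x>1$, so that $\mu_x>0$. Since $\E\geq0$, Eq.~(\ref{pert}) gives $(Y_x,Y_x)\leq2\phi_x/h_x\leq Cw_x/s_x$. Moreover, by (\ref{ray}) and (\ref{dens}),
\[
\av{[Y_x,[H,Y_x]]}=U\big(2\av{b_x^2}+4\rho_x\big)-2(\mu_x+\nu_x)\leq Cw_x .
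\]
Using (\ref{ray}) again and then (\ref{FB}), we find
\[
2(\rho_x-\phi_x^2)\leq2\rho_x+1-2\av{b_x^2}=\av{Y_x^2}\leq Cw_xs_x^{-1/2}.
\]
Together with $\rho_x\geq w_x-1$, this proves (\ref{sat}). We fix a constant $s_0$ such that $s_x\geq s_0$ implies $\phi_x\geq\sqrt{w_x}/2$.

\subsection{Neighboring pins}

Let $\mathcal F$ be a set of bonds whose endpoints all have $s_x\geq W>0$. For $0\leq\theta\leq1$,
\begin{equation}
\E_s(\theta)\geq\sum_{xy\in\mathcal F}\big[cW(\theta_x-\theta_y)^2-C\sqrt W\big].
\label{bond}
\end{equation}
To see this, put $\kappa=\min(t,1/16)$ and
\[
S(\theta)=\kappa W\sum_{xy\in\mathcal F}\big(|u_x-u_y|^2+|u_x-e^{\mathrm i\theta_x}|^2+|u_y-e^{\mathrm i\theta_y}|^2\big).
\]
By the triangle inequality, $S(\theta)\geq\frac13\kappa W\sum_{\mathcal F}|e^{\mathrm i\theta_x}-e^{\mathrm i\theta_y}|^2$ as an operator.

The Hamiltonian with twists $\mathrm i\theta$ is Hermitian. Write it as $H^-(\theta)+S(\theta)$. Apart from an additive constant, $H^-(\theta)$ is a modified Hamiltonian with $\nu\leq1/2$ and twists $\mathrm i\theta$. Its pins at the endpoints of $\mathcal F$ have strength at least $W/2$. Positivity of the Dyson weights gives $\Tr e^{-H^-(\theta)}\leq\Tr e^{-H^-(0)}$, and therefore
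\[
F(\mathrm i\theta)\leq\ln\Tr e^{-H^-(0)}-cW\sum_{\mathcal F}(\theta_x-\theta_y)^2 .
\]
On the other hand, the Peierls-Bogoliubov inequality and (\ref{sat}) give
\[
F(0)\geq\ln\Tr e^{-H^-(0)}-\av{S(0)}_{H^-(0)}\geq\ln\Tr e^{-H^-(0)}-C|\mathcal F|\sqrt W .
\]
Since $F(0)-F(\mathrm i\theta)\leq\frac58\E_s(\theta)$ by (\ref{quad}), the bound (\ref{bond}) follows.

\section{Removal of the symmetry-breaking fields}

\subsection{Cost of removing pins}

Pins placed on every site create a network of low resistance. We now show that switching off a pin of strength $s$ costs a conductance of order $\sqrt s$ only, beyond what is lost by letting its node float.

Divide a family $\mathcal P$ of pins into a set $\mathcal K$ that is kept and a set $\mathcal M$, with at most one pin per site, that is removed. Let $\E_{\mathcal P}$ and $\E_{\mathcal K}$ be the networks of the gas before and after the removal. For $\theta\in[0,1]^{\mathcal K}$ and $0<\delta\leq1/2$,
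\begin{equation}
\E_{\mathcal K}(\theta)\geq e^{-2\delta}\min_v\E_{\mathcal P}(v)-C\delta^{-3}\sum_{m\in\mathcal M}\sqrt{s_m},
\label{rem}
\end{equation}
where $v\in[0,1]^{\mathcal P}$ runs over the extensions of $\theta$.

For the proof, multiply the strengths in $\mathcal M$ by $\sigma\in[0,1]$, call the resulting function $F_\sigma$, and let
\[
G(\sigma)=\min_v\,[F_\sigma(\delta v)-F_\sigma(0)] .
\]
This function is nonnegative and Lipschitz. Fix $\sigma>0$ and a minimizer $v$. Then $\partial_mF_\sigma(\delta v)=0$ for every $m\in\mathcal M$. This is clear if $0<v_m<1$. If $v_m=1$, minimality makes the derivative nonpositive. By (\ref{neg}) it is also at least its value at the constant twist $\delta$, which is zero. The case $v_m=0$ is symmetric.

The vanishing of this derivative means that $e^{\delta v_m}\av{b^\dag}=e^{-\delta v_m}\av b$ at the site of $m$, in the twisted state. Let $\tilde\rho_m$ be the twisted density at that site and $w_m=w_{x(m)}$. The first inequality in (\ref{ray}) gives
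\begin{equation}
\partial_\sigma F_\sigma(\delta v)\leq\sum_ms_m\sqrt{\tilde\rho_m/w_m}\leq\sum_ms_m+\frac12\sum_m\frac{s_m}{w_m}(\tilde\rho_m-w_m).
\label{up}
\end{equation}
In the untwisted state, (\ref{sat}) gives
\begin{equation}
\partial_\sigma F_\sigma(0)\geq\sum_ms_m-C\sigma^{-1/2}\sum_m\sqrt{s_m}.
\label{down}
\end{equation}
The leading terms of (\ref{up}) and (\ref{down}) are equal.

It remains to bound the twisted densities. Raise the chemical potential at the site of each $m$ by $\nu_m=s_m/(\delta w_m)\leq1/\delta$, and display this shift as a second argument of $F_\sigma$. The Dyson expansion shows that $F_\sigma$ is jointly convex in its two arguments. Since $F_\sigma(\delta v;0)\geq F_\sigma(0;0)$,
\begin{align*}
\sum_m\nu_m\tilde\rho_m&\leq F_\sigma(\delta v;\nu)-F_\sigma(\delta v;0)\\
&\leq\tfrac12[F_\sigma(2\delta v;0)-F_\sigma(0;0)]+\tfrac12[F_\sigma(0;2\nu)-F_\sigma(0;0)]\\
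&\leq3G(\sigma)+\sum_m\nu_m(w_m+C/\delta).
\end{align*}
The last line uses (\ref{quad}) at $\zeta=\delta$ and $\zeta=2\delta$, and the untwisted density bound (\ref{dens}). As $s_m/w_m\leq\sqrt{s_m}$, we conclude that almost everywhere
\[
G'(\sigma)\leq\tfrac32\delta\,G(\sigma)+C(\delta^{-1}+\sigma^{-1/2})\sum_m\sqrt{s_m}.
\]
Integration gives $G(0)\geq e^{-3\delta/2}G(1)-C\delta^{-1}\sum_m\sqrt{s_m}$. By (\ref{quad}),
\[
G(0)\leq\tfrac12\delta^2(1+\delta^2/4)\,\E_{\mathcal K}(\theta),\qquad G(1)\geq\tfrac12\delta^2(1-\delta^2/4)\min_v\E_{\mathcal P}(v).
\]
These three inequalities imply (\ref{rem}).

We use (\ref{rem}) to compare strengths $s\leq s^+$ that differ on a set $\Delta$ of sites. Split each pin of $s^+$ in $\Delta$ into a kept part $s_x$, if this is nonzero, and a removed part $s_x^+-s_x$. Let $\bar v_x$ be the strength-weighted mean of $v$ over the pins at $x$. The operator $Y_v$ in (\ref{pert}) depends only on $\bar v$, so
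\begin{equation}
\E_{\mathcal P}(v)=\E_{s^+}(\bar v)+\sum_i2h_i\phi_{x(i)}\big(v_i-\bar v_{x(i)}\big)^2 .
\label{split}
\end{equation}
Dropping the last sum and taking $\delta=1/2$ gives
\begin{equation}
\E_s(\theta)\geq e^{-1}\min\big\{\E_{s^+}(v):0\leq v\leq1,\ v=\theta\text{ off }\Delta\big\}-C\sum_{x\in\Delta}\sqrt{s_x^+}.
\label{remE}
\end{equation}
Next let $a\neq b$ have $s_a,s_b>0$, and suppose that $s_x\geq s_0$ on $\{a,b\}\cap\Delta$. There the kept pins have $2h_i\phi_x\geq s_x/2$. The Schwarz inequality applied to (\ref{split}) then gives
\begin{equation}
\frac1{R_s(a,b)}\geq e^{-2\delta}\Big[R_{s^+}(a,b)+\sum_{x\in\{a,b\}\cap\Delta}\frac2{s_x}\Big]^{-1}-C\delta^{-3}\sum_{x\in\Delta}\sqrt{s_x^+}.
\label{remR}
\end{equation}

\subsection{Links in series}

Put $\eta_x(r)=\min(w_x,r^{-3/2})$. By a \emph{path} with constants $A,K_1\geq1$ we mean distinct sites $x_0,\dots,x_n$, $n\geq1$, and numbers $r_1,\dots,r_n>0$ with two properties. First, consecutive $r_j$ have ratios in $[1/K_1,K_1]$. Second,
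\begin{equation}
R_s(x_{j-1},x_j)\leq Ar_j\quad\text{for every $s$ with $s_x\geq\eta_x(2r_j)$ at $x=x_{j-1},x_j$.}
\label{link}
\end{equation}
In the rest of this section, constants may also depend on $A$ and $K_1$.

We claim that there are constants $B$ and $r_0$, with $Br_0^{1/16}\leq1$ and $2Ar_0\leq1$, for which the following holds. Let $r\leq r_0$, and let $a,b$ be the ends of a part of the path over which $\sum r_j\leq r$. Then
\begin{equation}
R_s(a,b)\leq A(r)\,r,\qquad A(r)=A(1+Br^{1/16}),
\label{series}
\end{equation}
for every $s$ with $s_x\geq\eta_x(r)$ at $x=a,b$. No field is required between $a$ and $b$.

The claim is trivial for $r<\min_jr_j$, since then $a=b$. Let $p=1/(2+2K_1)$, and assume the claim for all values up to $(1-p)r$. If the part is a single link with $r_j>(1-p)r$, then $2r_j\geq r$, and (\ref{link}) applies.

In every other case we can cut the part at a site $m$ into two pieces whose sums are at most $r'$ and $r''$, where
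\[
r'+r''=r,\qquad pr\leq r',r''\leq(1-p)r .
\]
If the total sum $\tau$ is at most $(1-p)r$, take $m=b$. Otherwise there are at least two links. The link containing the midpoint of the sum leaves at least $\tau/(1+K_1)$ for the others, and at most $\tau/2$ on either side. One side thus has a sum in $[p\tau,\tau/2]$. Cut this side off and divide $r$ in the same proportion.

Raise the strengths at $a,m,b$ to $s_x^+=\max(s_x,\eta_x(pr))$. The induction hypothesis and the triangle inequality give $R_{s^+}(a,b)\leq A((1-p)r)\,r$. On $\Delta$ we have $s_x^+\leq(pr)^{-3/2}$. If $a$ or $b$ belongs to $\Delta$, then $\eta_x(r)\leq s_x<w_x$ there, so that $s_x\geq r^{-3/2}\geq s_0$ for small $r_0$. Hence (\ref{remR}) with $\delta=r^{1/16}$ yields
\[
\frac1{R_s(a,b)}\geq\frac{e^{-2\delta}}{A((1-p)r)\,r+4r^{3/2}}-Cr^{-15/16}\geq\frac{1-C_1r^{1/16}}{A((1-p)r)\,r}.
\]
The constant $C_1$ does not depend on $B$, because $A\leq A(\cdot)\leq2A$. For small $r_0$ it follows that
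\[
R_s(a,b)\leq Ar\big[1+B(1-p)^{1/16}r^{1/16}+4C_1r^{1/16}\big].
\]
Choose $B=4C_1/[1-(1-p)^{1/16}]$, and then any sufficiently small $r_0$. This completes the induction.

\subsection{From resistance to the order parameter}

Suppose that $a\neq b$ and $R_s(a,b)\leq1$. Let $\chi$ be the twist equal to one at $a$ and zero elsewhere, so that $\E_s(\chi)\geq1$. Let $f(h)$ denote $Z$ as a function of the untwisted field at $a$. By (\ref{key}), $|Z(\mathrm i\alpha\chi)|$ is nonincreasing for $0\leq\alpha\leq\pi$. Comparing $\alpha=\pi$ with $\alpha=1$ and using (\ref{quad}) gives
\[
|f(-h_a)|\leq e^{-3/8}f(h_a).
\]
For the polynomials (\ref{approx}), $f(h)=f(0)\prod_l(1+h/\lambda_l)$ with $\re\lambda_l\geq0$. For $h>0$, therefore,
\[
\Big|\frac{f(-h)}{f(h)}\Big|^2=\prod_l\Big(1-\frac{4h\re\lambda_l}{|\lambda_l+h|^2}\Big)\geq1-4h\sum_l\re\frac1{\lambda_l}=1-4h\frac{f'(0)}{f(0)} .
\]
This passes to the limit, where $f'(0)/f(0)$ is twice the value of $\phi_a$ with the field at $a$ switched off. Since $1-e^{-3/4}>1/2$, that value is at least $1/(16h_a)=\sqrt{w_a}/(8s_a)$. By convexity of $\ln f$, the same lower bound holds for every nonnegative field at $a$.

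Apply this with $a=x_0$, $b=x_n$ and $s_a=\eta_a(r_0)$, using (\ref{series}). We obtain, for any path and uniformly in $\Lambda$ and in all the other fields,
\begin{equation}
\sum_jr_j\leq r_0\quad\text{and}\quad s_{x_n}\geq\eta_{x_n}(r_0)\qquad\Longrightarrow\qquad\phi_{x_0}\geq\tfrac18r_0^{3/2}\sqrt{w_{x_0}} .
\label{order}
\end{equation}

\section{BECs in $1D$}

Consecutive lattice sites form a path with $r_j=r_{x_{j-1}x_j}$ and $K_1=K$, provided that these numbers are smaller than a constant. Indeed, for $W=1/r_j\geq8$ one has $\eta_x(2r_j)\geq W$ at both ends of the bond. For large $W$, Eq.~(\ref{bond}) then gives $R_s\leq C/W$, which is (\ref{link}). We take $r_0$ below this constant, so that (\ref{order}) applies whenever $0<r(x_0,x_n)\leq r_0$.

\subsection{The infinite chain}

Suppose that $\sum_{x\geq0}1/w_x<\infty$. The other half-line is treated in the same way. For every sufficiently large $a$ we have $r(a,b)\leq r_0$ for all $b>a$. Also $w_b\to\infty$, so for each $\epsilon\in(0,1/2]$ there is a site $b>a$ with $s_b=2\epsilon\sqrt{w_b}\geq r_0^{-3/2}$. By (\ref{order}), $\phi_a\geq c\sqrt{w_a}$ for all $L\geq b$. The constant does not depend on $\epsilon$, and hence $\psi_a^-\geq c\sqrt{w_a}$.

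Order at one site spreads to all sites, in either dimension. Let $\Gamma$ be the reduced density matrix at $x$ and $q_n=\sqrt{n+1}\,\Gamma_{n+1,n}\geq0$. Then $\phi_x=\sum_nq_n$, and $\sum_nn^{3/2}q_n\leq\av{(n_x+1)^2}\leq Cw_x^2$. For a neighbor $y$ of $x$, the identity $\av{[H,b_x]}=0$ and H\"older's inequality give
\begin{equation}
t\phi_y\leq U\sum_nnq_n+|\mu_x|\phi_x\leq Cw_x^{4/3}\phi_x^{1/3}+|\mu_x|\phi_x .
\label{spread}
\end{equation}
Thus $\psi_y^->0$ implies $\psi_x^->0$, and Theorem 1 is proved.

\subsection{The finite chain}

Let $I=[x,y]$ have at least two sites and $r(x,y)\leq r_0$, and put $N_I=\sum_{z\in I}w_z$. Take $a\neq b$ in $I$, and apply a field $h$ at $b$ only. By Sec.~IV A, $\phi_a(h)$ is analytic and has nonnegative real part for $\re h>0$. Harnack's inequality makes $\phi_a(h)/h$ nonincreasing for $h>0$. Its limit at $h=0$ is the Duhamel function $(b_b^\dag,b_a)$ of the gas without any field. Evaluating at the strength $\eta_b(r_0)$ and using (\ref{order}), we get
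\begin{equation}
(b_b^\dag,b_a)\geq c\sqrt{w_aw_b}.
\end{equation}
The diagonal terms are nonnegative, and (\ref{K}) implies $\sum_{a\neq b}w_aw_b\geq N_I^2/(K+1)$. For the normalized mode $b_I=\sum_{z\in I}\sqrt{w_z/N_I}\,b_z$, the second inequality in (\ref{bog}) now gives
\[
N_0+\tfrac12\geq(b_I^\dag,b_I)\geq cN_I .
\]
If $I$ is a single site, then $N_0+1\geq N_I$ by (\ref{dens}). Finally, an interval with $r(x,y)\leq1$ is a union of at most $1+1/r_0$ intervals of these two kinds. Hence $1+N_0\geq cN_*$, and Theorem 2 is proved.

\section{BECs in $2D$}

In two dimensions we also use links in parallel. We may assume $1/2<\gamma<1$. For large $j$, consider the square $\Omega_j=y_j+[0,2^j]^2$ with $y_j=(2^j,0)$. On it,
\[
w_x\geq W=W_j=\exp[(j\ln2)^\gamma].
\]
Let $M$ be the power of two with $W^{1/8}/2<M\leq W^{1/8}$, and write $2^j=mM^k$ with $1\leq m<M$. For $0\leq l\leq k$, a \emph{link of level $l$} joins neighboring points of the grid $y_j+M^l\mathbb Z^2$ in $\Omega_j$. We write $\nabla\theta$ for the difference of $\theta$ across a link.

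We claim that, for suitable constants $c_0,c_1\in(0,1)$ and all large $j$,
\begin{equation}
\E_s(\theta)\geq G_l\sum_{\mathcal F}\big[(\nabla\theta)^2-10^{-3}\big],\qquad G_l=c_0W\Big(\frac{c_1}{\ln^2M}\Big)^l .
\label{level}
\end{equation}
Here $\mathcal F$ is any set of links of level $l$, the strengths are at least $W$ at its endpoints, and $0\leq\theta\leq1$. Since $k=O(j^{1-\gamma})$, we have $\ln(W/G_k)=O(j^{1-\gamma}\ln j)=o(\ln W)$. This is where $\gamma>1/2$ is used. Thus $G_l\geq W^{7/8}$ for all $l\leq k$ when $j$ is large.

The case $l=0$ is (\ref{bond}). Assume (\ref{level}) at level $l$. We first improve its error term. For $q\geq1$, let $\mathcal F_q$ consist of the links of $\mathcal F$ with $2^{-q}<|\nabla\theta|\leq2^{1-q}$. Apply (\ref{level}) to $\mathcal F_q$ and to the two twists
\[
\tfrac12[1+\cos(2^{q-1}\theta)],\qquad\tfrac12[1+\sin(2^{q-1}\theta)] .
\]
For any two sites, the squared differences of these twists add up to $\sin^2[2^{q-2}(\theta_x-\theta_y)]$. This is always at most $4^{q-2}(\theta_x-\theta_y)^2$, and it is at least $0.06$ on $\mathcal F_q$. Because the conductances in (\ref{net}) are nonnegative, we get $4^{q-2}\E_s(\theta)\geq G_l|\mathcal F_q|/20$. Hence $\sum_{\mathcal F_q}(\nabla\theta)^2\leq5\E_s(\theta)/G_l$. Summing over $q\leq J=2\log_2M$ gives
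\begin{equation}
\E_s(\theta)\geq\frac{G_l}{5J}\sum_{\mathcal F}\big[(\nabla\theta)^2-M^{-4}\big].
\label{fold}
\end{equation}

Now let $l<k$, and let $\mathcal F$ consist of links of level $l+1$. For each of them choose a cell of its grid, inside $\Omega_j$, that has it as a side. Let $\mathcal G$ be the set of links of level $l$ in the chosen cells. There are at most $4M^2|\mathcal F|$ such links and at most $4M^2|\mathcal F|$ endpoints, and each link is used at most eight times. The resistance between two corners of an $M\times M$ grid of unit resistors is at most $C\ln M$ \cite{LP}. Therefore, for every $v$,
\[
\sum_{\mathcal G}(\nabla v)^2\geq\frac c{\ln M}\sum_{\mathcal F}(\nabla v)^2 .
\]
Raise the strengths at the endpoints of $\mathcal G$ to $\max(s_x,W)$, which leaves the endpoints of $\mathcal F$ unchanged. Equations (\ref{remE}) and (\ref{fold}) give
\[
\E_s(\theta)\geq\sum_{\mathcal F}\Big[\frac{c_1G_l}{\ln^2M}(\nabla\theta)^2-\frac{CG_l}{M^2}-CM^2\sqrt W\Big],
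\]
which fixes $c_1$. Divided by $G_{l+1}$, the two error terms are at most $CM^{-2}\ln^2M+CW^{-1/8}$. This is below $10^{-3}$ for large $j$, and so (\ref{level}) holds at level $l+1$.

The side of $\Omega_j$ from $y_j$ to $y_{j+1}$ consists of $m<M$ links of level $k$. Suppose that $s_x\geq W$ at its two ends, and raise the strengths at the intermediate grid points to $\max(s_x,W)$. A twist that changes by one along the side has $\sum(\nabla v)^2\geq1/M$. Thus (\ref{remE}) and (\ref{fold}) give, for large $j$,
\begin{equation}
\frac1{R_s(y_j,y_{j+1})}\geq\frac{G_k}{5eJ}\big(M^{-1}-M^{-3}\big)-CM\sqrt W\geq W_j^{2/3}.
\end{equation}
The points $y_j$ with large $j$ therefore form a path in any box that contains the corresponding squares. Its links carry the numbers $W_j^{-2/3}/2$, and $A=K_1=2$. These numbers are summable, and $w_{y_j}\to\infty$. Exactly as in Sec.~VI A, Eq.~(\ref{order}) gives $\psi^-_{y_j}\geq c\sqrt{w_{y_j}}$ for large $j$, and (\ref{spread}) extends the order to all sites. Theorem 3 is proved.

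\section{BECs in traps and in periodic and disordered potentials}

Consider first a uniform chain of $L$ sites with $w_x=w$. By Theorem 2, $1+N_0$ is of order $w\min(L,w)$. At large filling, a finite fraction of the atoms condenses precisely when $L/w$ stays bounded.

In the harmonic trap $\mu_x=\mu(1-x^2/L^2)$ on $[-L,L]$, with $1\ll\mu/U\leq L$, the condensate fraction is of order $\mu/(UL)$. At fixed $t$ and $U$, this proves from both sides the proportionality between coherence length and density predicted by the theory of quasicondensates \cite{PSW}.

For $\mu_x=|x|^\alpha$ with $\alpha>0$, gauge symmetry is broken in $D=1$ exactly when $\alpha>1$. In $D=2$ it is broken for every $\alpha>0$. On the chain $[0,L]$, the total number of atoms is of order $L^{1+\alpha}$, while $N_0$ is of order $L^{\alpha+\min(\alpha,1)}$. The linear potential is thus marginal. It has a finite condensate fraction, although the quasi-average vanishes at each fixed site.

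A bounded periodic or disordered potential, however strong, changes each $w_x$ by a bounded factor. Adding one therefore changes neither the criterion (\ref{crit}) nor the order of magnitude of $1+N_0$, for any realization of the disorder. In particular, a chain with bounded $\mu_x$ has $N_0$ bounded independently of its length, and so has no BEC in any single-particle state, localized or not. The ideal gas in a one-dimensional random potential, by contrast, can condense \cite{LZ}. The localized condensate of uniform interacting atoms proposed in Ref.~\cite{Alex} therefore does not occur in the lattice chain.

\section{Summary and conclusion}

The Bogoliubov inequality forbids a BEC when the network with conductances proportional to the local filling has infinite resistance to infinity. For repulsive atoms on a chain obeying (\ref{K}), we have shown that this is the only obstruction, at every temperature and every interaction strength. The same resistance fixes the size of the condensate in a finite chain. Up to constant factors, it is the largest weight $\sum w_x$ of an interval whose resistance is at most one.

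In $D=2$ we have proved the existence of a BEC, but our necessary and sufficient conditions do not meet. Fillings that grow faster than $\ln|x|$ and more slowly than $\exp[(\ln|x|)^{1/2}]$ are not decided by Theorem 3. It also remains open whether the criterion (\ref{crit}) holds in the continuum, where the estimate (\ref{sat}) for a single pin would have to be replaced.

\end{document}
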